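\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\del}{\partial}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\centerline{\Large\bf Symmetric and conserved energy-momentum}
\bigskip
\centerline{\Large\bf tensors in moving birefringent media}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A symmetric, conserved and gauge-invariant tensor is constructed for the electromagnetic field in every uniform, lossless and non-dispersive linear medium with positive energy, including moving biaxial and magnetoelectric crystals. When the medium is birefringent, the Gordon metric is replaced by a second-order differential operator formed from the Fresnel quartic. We prove that the two derivatives cannot be avoided, and that no local symmetric and conserved tensor can then carry the ordinary field energy. For generic media, and for all biaxial crystals, we determine the possible energies and momenta of such tensors with any number of derivatives.
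\end{abstract}

Light in a crystal has in general two velocities in each direction. Its propagation is then governed by a quartic cone, and the metric which in vacuum makes the energy-momentum tensor symmetric has no obvious substitute. Even in an isotropic medium, the tensor of Minkowski\cite{Minkowski} is conserved without being symmetric, while that of Abraham\cite{Abraham} is symmetric without being conserved. In that case, however, one has the optical metric of Gordon\cite{Gordon}. Ravndal\cite{Ravndal} varied the action with respect to this metric and obtained a tensor with both properties for a uniform, isotropic medium moving with constant velocity. It is the Minkowski tensor with one index raised by the Gordon metric. Leonhardt\cite{Leonhardt} had used the same geometry to study the energy-momentum balance in moving dielectrics.

The Minkowski and Abraham tensors have been analysed for general linear media by Gratus, Obukhov and Tucker\cite{GOT} and by Ramos, Rubilar and Obukhov\cite{RRO}. The latter authors show that the Belinfante procedure returns the Minkowski tensor, whose asymmetry represents a torque from the medium. This work is reviewed by Obukhov\cite{Obukhov}, and the same asymmetry occurs in Lorentz-violating electrodynamics\cite{CK}. A recent analysis of force and work favours the vacuum form of the tensor, which exchanges energy and momentum with the matter\cite{SW}. Conserved tensors containing derivatives of the field go back to Lipkin\cite{Lipkin}. They have been classified in vacuum by Anco and Pohjanpelto\cite{AP}, and Philbin\cite{Philbin} has extended Lipkin's law to isotropic dispersive media. In a biaxial crystal the rotation and boost symmetries behind the usual constructions are lost, as stressed by Klainerman and Wang\cite{KW}. We know of no earlier work which decides what symmetric and conserved tensors exist in the presence of birefringence.

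Here we answer this question. Unless otherwise stated, the medium is uniform, linear, lossless and non-dispersive, and has positive field energy in some inertial frame. A tensor is called \emph{local} if it is a real quadratic form, with constant coefficients, in the field strength and finitely many of its derivatives. Its \emph{order} is the total number of derivatives in each term. By scaling of the coordinates, parts of different order are conserved separately. We obtain four results.
\begin{enumerate}
\item[(i)] Every birefringent medium has a symmetric and conserved local tensor of order two, given by (\ref{main}). The four-momentum it assigns to a photon is the gradient $G^\mu$ of the Fresnel quartic. There is also one of order six with positive total energy.
\item[(ii)] A non-zero symmetric and conserved local tensor of order zero exists if and only if the medium is not birefringent. In a birefringent medium, two is the lowest order at which such a tensor can carry energy or momentum.
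\item[(iii)] Every birefringent medium has an optic axis, and every symmetric and conserved local tensor averages to zero for the plane waves along it. In particular, none has the ordinary field energy as its total energy.
\item[(iv)] If the complex Fresnel surface has only isolated singular points, the photon four-momenta of symmetric and conserved local tensors are exactly the vectors $h(k)G^\mu(k)$, with $h$ a real, even polynomial. In a biaxial crystal, positive total energy first becomes possible at order four.
\end{enumerate}

The mechanism is easiest to see for a real scalar field. We put $\hbar=c=1$ and write plane waves as $e^{-ik\cdot x}$ with $k_\mu=(\om,-\bk)$. Let the field obey $P(i\del)\phi=0$, where $P$ is any real, even polynomial. A local quadratic expression can be written as $t(i\del,i\del')\phi(x)\phi(x')$ at $x'=x$, and we call $t(k,l)$ its symbol. A derivative $\del_\mu$ multiplies the symbol by $-i(k+l)_\mu$. We use the standard divided difference
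\begin{equation}
\Gamma^\mu(k,l)=\frac12\int_0^1\! ds\,\frac{\del P}{\del k_\mu}\big(sk-(1-s)l\big),
\qquad 2(k+l)_\mu\Gamma^\mu=P(k)-P(l). \label{chord}
\end{equation}
The tensor with symbol $\Gamma^\mu\Gamma^\nu$ is real and symmetric, and it is conserved by (\ref{chord}). For $P=\hat\eta^{\mu\nu}k_\mu k_\nu$, with $\hat\eta^{\mu\nu}$ the Gordon metric, it equals Ravndal's scalar tensor plus the identically conserved term $\frac14(\hat\eta^{\mu\nu}\hat\eta^{\alpha\beta}-\hat\eta^{\mu\alpha}\hat\eta^{\nu\beta})\del_\alpha\del_\beta\phi^2$. Thus a dispersion polynomial can do the work of a metric. Applied to the components of the electromagnetic field in a crystal, where $P$ is quartic, this recipe costs six derivatives. The Maxwell equations allow us to remove four of them.

Collect the fields in the six-vector $U=(\bD,\bB)$. The constitutive law is $(\bE,\bH)=MU$, where $M$ is any real, symmetric and positive definite $6\times6$ matrix. The energy density is $\cH=\frac12U^TMU$. For a plane wave the Maxwell equations read
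\begin{equation}
\om U=C(\bk)MU,\qquad C(\bk)(\bE,\bH)=(-\bk\times\bH,\ \bk\times\bE). \label{Maxwell}
\end{equation}
For $\bk\neq0$ the matrix $C$ is symmetric, with two positive, two negative and two vanishing eigenvalues. Its range consists of the fields with $\bk\cdot\bD=\bk\cdot\bB=0$. Since $CM$ is self-adjoint in the scalar product defined by $M$, there are four frequencies $\om_1\ge\om_2>0>\om_3\ge\om_4$ with real amplitudes $U_j$ such that
\begin{equation}
U_i^TMU_j=\delta_{ij},\qquad C=\sum_j\om_jU_jU_j^T. \label{spectral}
\end{equation}
The frequencies are the roots of the Fresnel quartic $G$, defined by $\det(\om-CM)=\om^2G(k)$. We write
\begin{equation}
G=G^{\mu\alpha\beta\gamma}k_\mu k_\alpha k_\beta k_\gamma,\qquad
G^\mu(k)=\frac14\frac{\del G}{\del k_\mu}=G^{\mu\alpha\beta\gamma}k_\alpha k_\beta k_\gamma .
\end{equation}
Up to normalization, the totally symmetric coefficients form the Tamm-Rubilar tensor\cite{HO}.

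We call $\bk$ \emph{regular} if its four frequencies are distinct, and the medium \emph{birefringent} if some $\bk$ is regular. The discriminant of $G$ is then a non-zero polynomial, so almost all $\bk$ are regular. Let $X$ be the set of real wave vectors $k$ with $G(k)=0$ and $\bk$ regular. On $X$ we have $G^0\ne0$ and $G^\mu=G^0v^\mu$, where $v^\mu=(1,\bv)$ and $\bv=\del\om/\del\bk$ is the group velocity. First-order perturbation theory in (\ref{Maxwell}) gives $\bv=\bE\times\bH/\cH$, which is bounded. The same equations give $\bE\cdot\bB=\bH\cdot\bD=0$ and $\bE\cdot\bD=\bH\cdot\bB=\cH$. Expanding the double vector products, we obtain the classical ray equations\cite{BW}
\begin{equation}
\bE+\bv\times\bB=0,\qquad \bH-\bv\times\bD=0. \label{ray}
\end{equation}

In four-dimensional notation $\bE$ and $\bB$ form the tensor $F_{\mu\nu}$, while $\bD$ and $\bH$ form $H^{\mu\nu}$. The symmetry of $M$ means that $F_{\mu\nu}H'^{\mu\nu}=F'_{\mu\nu}H^{\mu\nu}$ for any two fields. The Minkowski tensor is the diagonal value of the symmetric bilinear form
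\begin{equation}
\Theta_\alpha{}^\nu(F,F')=\tfrac12\big(F_{\alpha\beta}H'^{\beta\nu}+F'_{\alpha\beta}H^{\beta\nu}\big)
+\tfrac14\delta_\alpha^\nu F_{\rho\sigma}H'^{\rho\sigma}. \label{Mink}
\end{equation}
Let $F$ be the amplitude of a wave with $k\in X$. Equations (\ref{Maxwell}) and (\ref{ray}) become
\[
k_\nu H^{\beta\nu}=0,\quad k_{[\nu}F_{\alpha\beta]}=0
\qquad\text{and}\qquad
v^\alpha F_{\alpha\beta}=0,\quad v^{[\alpha}H^{\beta\nu]}=0 .
\]
For an arbitrary $F'$, contract the two cyclic identities with $H'^{\beta\nu}$ and $F'_{\alpha\beta}$ respectively. This gives
\[
2k_\nu F_{\alpha\beta}H'^{\beta\nu}=-k_\alpha F_{\rho\sigma}H'^{\rho\sigma},\qquad
2v^\alpha F'_{\alpha\beta}H^{\beta\nu}=-v^\nu F'_{\rho\sigma}H^{\rho\sigma}.
\]
Inserting these in (\ref{Mink}), we find that each index has its own conservation law,
\begin{equation}
k_\nu\,\Theta_\alpha{}^\nu(F,F')=0,\qquad G^\alpha(k)\,\Theta_\alpha{}^\nu(F,F')=0. \label{two}
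\end{equation}

The second law is cubic in $k$. It can be turned into an ordinary divergence by factorizing a sum of two cubes. We define
\begin{equation}
g^{\mu\alpha}(k,l)=\tfrac13G^{\mu\alpha\beta\gamma}\big(k_\beta k_\gamma-k_\beta l_\gamma+l_\beta l_\gamma\big), \label{metric}
\end{equation}
so that $3(k+l)_\mu g^{\mu\alpha}=G^\alpha(k)+G^\alpha(l)$. For two waves $(k,F)$ and $(l,F')$, equation (\ref{two}) shows that $g^{\mu\alpha}\Theta_\alpha{}^\nu(F,F')$ is annihilated by $k+l$ in both $\mu$ and $\nu$. Its symmetric part is therefore conserved. In spacetime this is the tensor
\begin{equation}
\hat T^{\mu\nu}=\tfrac12\big(t^{\mu\nu}+t^{\nu\mu}\big),\qquad
t^{\mu\nu}=G^{\mu\alpha\beta\gamma}\Big[\Theta_\alpha{}^\nu(\del_\beta F,\del_\gamma F)
-\tfrac13\del_\beta\del_\gamma\Theta_\alpha{}^\nu(F,F)\Big]. \label{main}
\end{equation}

The equation $\del_\nu\hat T^{\mu\nu}=0$ holds for every smooth solution. Indeed, the divergence at a point is determined by $\bD$ and $\bB$ near that point at one time. By cutting off their vector potentials we can give these data compact support. The solution is then a Fourier integral over waves with regular $\bk$. Since (\ref{main}) is a tensor equation, it also holds in every frame in which the medium moves, even faster than the light in it.

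The operator (\ref{metric}) is $1/12$ times the matrix of second derivatives of $G$, averaged over the same chord as in (\ref{chord}). Applied to the quadratic dispersion polynomial of an isotropic medium, this rule gives a multiple of the Gordon metric, and hence Ravndal's tensor $\hat\eta^{\mu\alpha}\Theta_\alpha{}^\nu$. If one instead keeps the quartic $G=(k_\mu k^\mu)^2$ in vacuum, (\ref{main}) reduces to $\Box\Theta^{\mu\nu}/18$, a multiple of the trace of the Chevreton tensor\cite{BES}.

To describe what a conserved local tensor $T^{\mu\nu}$ carries, let a bar denote the average over a plane wave with $k\in X$. The photon density is $N=\bar\cH/\om$, and the four-momentum per photon is
\begin{equation}
p^\nu(k)=\bar T^{0\nu}/N. \label{p}
\end{equation}
For a wave we have $F=k\wedge a$, so that $F_{\rho\sigma}H^{\rho\sigma}=0$ and $\Theta_\alpha{}^\nu=k_\alpha a_\beta H^{\beta\nu}$. Since $\Theta_0{}^\nu=\cH v^\nu$, it follows that $\bar\Theta_\alpha{}^\nu=Nk_\alpha v^\nu$. The average of (\ref{main}) is thus $NG^\mu v^\nu$, and $p^\mu=G^\mu$. This does not vanish anywhere on $X$, so the new tensor is not a superpotential term.

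More generally, let $h$ be a real, even polynomial. Then $h(i\del)F$ is a real solution whenever $F$ is, and we may use it as one of the two arguments in the bilinear form belonging to (\ref{main}). The result $\hat T_h^{\mu\nu}$ is symmetric and conserved, with
\begin{equation}
p^\mu=h(k)\,G^\mu(k). \label{family}
\end{equation}

We next consider an arbitrary symmetric and conserved local tensor in a birefringent medium. Eliminate its time derivatives by the Maxwell equations. For a field $\mathrm{Re}\,[U(t)e^{i\bk\cdot\mathbf{x}}]$, the spatial average of $T^{0\nu}$ is $\frac14U^\dagger R^\nu(\bk)U$, where the Hermitian matrix $R^\nu$ is polynomial in $\bk$. This average is constant in time. Hence $U_i^TR^\nu U_j=0$ for regular $\bk$ and $i\ne j$, while $p^\nu=\om_jU_j^TR^\nu U_j$ on the $j$th sheet. From (\ref{spectral}) we get
\begin{equation}
C(\bk)R^\nu(\bk)\,U_j=p^\nu\,U_j. \label{eigen}
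\end{equation}
By Parseval's formula, the total charges of a localized field with photon distributions $N_j(\bk)\geq0$ are
\begin{equation}
\int\! d^3x\,T^{0\nu}=\sum_{j=1,2}\int\! d^3k\,N_j(\bk)\,p^\nu(\om_j,\bk). \label{total}
\end{equation}
The choice $h=\om G^0$ in (\ref{family}) gives $p^0=\om(G^0)^2$, and thus a tensor of order six with positive total energy. This completes (i).

Two further properties of $p^\nu$ follow directly. First, $k$ and $-k$ describe the same real wave, so $p^\nu$ is odd. For a tensor of order $m$, equation (\ref{eigen}) gives $p^\nu(\lambda k)=\lambda^{m+1}p^\nu(k)$ for all real $\lambda\neq0$. Tensors of odd order therefore have $p^\nu=0$. Second, apply $\del_\mu T^{\mu0}=0$ to the beat between two waves on the same sheet, and let their wave vectors merge. This gives $\bar T^{i0}=v^i\bar T^{00}$. By the symmetry of the tensor,
\begin{equation}
p^\mu=p^0v^\mu. \label{normal}
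\end{equation}

The main step is to show that the eigenvalue $p^\nu$ in (\ref{eigen}) is itself a polynomial in $k$, the same on all four sheets. For this we need a fact about complex wave vectors. The complex two-forms $F=(\bE,\bB)$ carry the bilinear scalar product $\ip{F}{F'}=\bE\cdot\bB'+\bB\cdot\bE'$, which is proportional to $F\wedge F'$. As in premetric electrodynamics\cite{HO,SWW}, we regard the medium as the operator $\kappa(\bE,\bB)=(-\bH,\bD)$. It is real and self-adjoint in this product, and the Maxwell equations are $dF=d(\kappa F)=0$.

A real eigenvalue $z$ of $\kappa$ would give a real field with $\bH=-z\bE$ and $\bD=z\bB$, and hence with $\cH=0$. This is impossible. The generalized eigenvectors with eigenvalues in the upper and lower half-planes therefore span two complex conjugate spaces $V_+$ and $V_-$. These are three-dimensional, mutually orthogonal and non-degenerate. In particular, neither contains a plane of null vectors.

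For complex $k\ne0$, the two-forms $k\wedge a$ fill a three-dimensional space $A_k$ which is its own orthogonal complement. The wave amplitudes form the subspace
\[
L_k=\{F\in A_k:\ \kappa F\in A_k\},
\]
which is the kernel of the form $b(F,F')=\ip{F}{\kappa F'}$ restricted to $A_k$. Let $\Sigma$ be the algebraic set of directions $k$ in complex projective space for which $\dim L_k\ge2$. We claim that \emph{$\Sigma$ is finite unless $\kappa$ is a multiple of the identity on each of $V_+$ and $V_-$.}

Suppose that $\Sigma$ is infinite. It then contains a curve $k(s)$ with $\dot k\wedge k\ne0$. We first show that each $A_k$ along this curve contains an eigenvector of $\kappa$. If $\dim L_k=3$, then $A_k$ is invariant and this is clear. Otherwise $L_k$ is a plane which varies smoothly with $s$. The formula $\sigma(k\wedge a,k\wedge a')=\ip{\dot k\wedge a}{k\wedge a'}$ defines a non-zero antisymmetric form on $A_k$. Differentiate $b(F,F')=0$ for $F=k\wedge a$ and $F'=k\wedge a'$ in $L_k$. The terms with $\dot a$ and $\dot a'$ vanish, leaving
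\[
\sigma(F,\kappa F')+\sigma(F',\kappa F)=0 .
\]
Since $\kappa$ maps the plane $L_k$ into the three-dimensional space $A_k$, there is an $f\ne0$ with both $f$ and $\kappa f$ in $L_k$. The last equation gives
\[
\sigma(f,\kappa f)=\sigma(f,\kappa^2f)=\sigma(\kappa f,\kappa^2f)=0 .
\]
As $\sigma\ne0$, the vectors $f,\kappa f,\kappa^2f$ are linearly dependent. They span an invariant subspace of $A_k$, which contains an eigenvector.

Assume now that $\kappa$ is not scalar on $V_+$, and hence not on $V_-$. Each eigenspace then has dimension at most two and contains at most two null directions. Thus a single null eigenvector $e$, say in $V_+$, lies in $A_k$ for infinitely many $k\in\Sigma$. The plane $e^\perp\cap V_+$ is invariant and contains $e$. There is therefore a number $z$ in the upper half-plane such that $\kappa-z$ maps this plane into the line of $e$. Since $A_k\subset e^\perp$, we have on $A_k$
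\[
b(F,F')=\ip{F}{(\kappa-z)F'}=\ip{F_-}{(\kappa-z)F'_-},
\]
where $F_-$ is the component in $V_-$.

The projection of $A_k$ to $V_+$ lies in a plane, so $A_k$ contains a null vector $o_k\ne0$ of $V_-$. The projection to $V_-$ has the line of $e$ as its kernel, so its image is the plane $o_k^\perp\cap V_-$. For $k\in\Sigma$ the form $b$ has rank at most one. Hence some $y\neq0$ in that plane has $(\kappa-z)y$ proportional to $o_k$. Since $\kappa-z$ is invertible on $V_-$, we obtain
\[
\ip{o_k}{(\kappa-z)^{-1}o_k}=0 .
\]
Two different spaces $A_k$ meet only in a line, here that of $e$, so the directions $o_k$ are all different. The last equation thus holds at infinitely many points of the smooth conic $\ip{o}{o}=0$. The two quadratic forms must be proportional, and $\kappa$ is scalar on $V_-$ after all. This contradiction proves the claim.

In the exceptional case we have $\kappa=\alpha+\beta J$, with real numbers $\alpha$ and $\beta\neq0$ and a real operator obeying $J^2=-1$. This $J$ preserves every $L_k$, so all real frequencies are double. Conversely, $\Sigma$ is infinite if no $\bk$ is regular. The exceptional media are therefore exactly the non-birefringent ones, in agreement with known results\cite{FB}. A real, self-adjoint operator on two-forms with $J^2=-1$ is, up to sign, the Hodge dual of a Lorentzian metric\cite{HO}. The field then obeys the vacuum equations of that metric, and Ravndal's construction gives a tensor of order zero. In every birefringent medium, on the other hand, $\Sigma$ is finite.

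We combine this with an extension principle. A polynomial which vanishes on $X$ is divisible by $G$, because its remainder has degree at most three in $\om$ and has four roots for almost every $\bk$. Let $q$ be a continuous function on $X$, and let $I$ be the ideal of complex polynomials $f$ such that $fq$ agrees with a polynomial on $X$. \emph{If the common zeros of $I$ lie on finitely many lines in $\mathbb{C}^4$, then $q$ is a polynomial on $X$.}

To prove this we may assume that $1\notin I$. The ideal contains $G$ and has codimension at least three. In a polynomial ring, every maximal regular sequence in an ideal has length equal to the codimension of the ideal\cite{Matsumura}. We can thus find $f_1,f_2\in I$ such that $f_1$ is coprime to $G$, and $f_2$ is not a zero divisor modulo $G$ and $f_1$. Write $f_iq=g_i$ on $X$. Then $f_2g_1-f_1g_2$ is divisible by $G$, so $g_1=f_1\tilde q+Gr$ for some polynomials $\tilde q$ and $r$. The resultant of $f_1$ and $G$ in $\om$ is non-zero, so $f_1\ne0$ on a dense part of $X$. Hence $q=\tilde q$ on $X$.

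Now take $q=p^\nu$, and let $k_*\ne0$ be a complex vector with direction outside $\Sigma$. Complete it to a basis by fixed vectors $a_1,a_2,a_3$, and put $W_{ij}(k)=b(k\wedge a_i,k\wedge a_j)$. At $k_*$ this matrix has rank at least two, so some column $w^i(k)$ of its adjugate is non-zero there. The two-form
\[
F(k)=\det(k,a_1,a_2,a_3)\sum_iw^i(k)\,k\wedge a_i
\]
is polynomial in $k$, is non-zero at $k_*$, and lies in $L_k$ for every $k\in X$. By (\ref{eigen}), all components of the corresponding six-vector $U(k)$ belong to $I$. Thus $k_*$ is not a common zero of $I$. Since $\Sigma$ is finite, the principle applies, and $p^\nu$ is a polynomial. We may take it to be real, and homogeneous of degree $m+1$ when the order is $m$.

For order zero this means $p^\mu=c^{\mu\nu}k_\nu$ with constant $c^{\mu\nu}$. Euler's relation $k_\mu v^\mu=0$ and (\ref{normal}) show that $c^{\mu\nu}k_\mu k_\nu$ vanishes on $X$. A quadratic form divisible by a quartic is zero, so $c$ is antisymmetric. By (\ref{normal}) the one-form $c^{\mu\nu}k_\nu dk_\mu$ also vanishes on $X$, and so does its exterior derivative. At every point of $X$ we therefore have $c=v\wedge w$ for some vector $w$. If $c\ne0$, all the $v^\mu$ lie in one plane, and some $\bk_*\ne0$ is orthogonal to all group velocities. Then $\om_1=(\bk-\bk_*)\cdot\bv$ tends to zero as $\bk\to\bk_*$, although $\om_1(\bk_*)>0$. We conclude that $p^\mu=0$.

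The quadratic forms $T^{0\nu}$ then vanish whenever $\bD$ and $\bB$ are transverse to a regular $\bk$, and by continuity to any $\bk\neq0$. But every pair of vectors is transverse to some direction, so $T^{0\nu}=0$ identically. The energy stays positive under small boosts, and the same conclusion holds in all nearby frames. Hence $T^{\mu\nu}=0$. Since odd orders carry no energy or momentum, (ii) is proved.

This obstruction extends to inhomogeneous and accelerated media with smooth, positive $M(x)$. Let a symmetric tensor be quadratic in $F$ with smooth coefficients. Suppose that, on all local solutions, its divergence is a function of $x$ and $F$ alone. This includes covariant conservation in any metric or connection. The Maxwell equations are symmetric hyperbolic and can be solved locally for any smooth, divergence-free data\cite{Friedrichs}. Add to the data a divergence-free linear field which vanishes at a point $x_0$. Then $F(x_0)$ is unchanged, while $\del F(x_0)$ changes by an arbitrary derivative allowed in the uniform medium $M(x_0)$. The tensor with its coefficients frozen at $x_0$ must therefore be conserved in that medium. By (ii), it vanishes at every point where the medium is birefringent.

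We return to uniform birefringent media and allow any order. By a familiar topological argument\cite{BD}, there is an optic axis, that is, a real $\bk_*\ne0$ with $\om_1=\om_2$. Otherwise the vector $\bD$ of the first mode would define a continuous field of tangent lines on the sphere of directions. Let $k_*$ be the corresponding four-vector. Choose a line $\bk_*+s\mathbf{n}$ whose points are regular for small $s\ne0$. If $p^0(k_*)\ne0$, then by (\ref{normal}) both $\om_1$ and $\om_2$ obey
\begin{equation}
\frac{d\om}{ds}=\frac{\mathbf{n}\cdot\mathbf{p}(\om,\bk_*+s\mathbf{n})}{p^0(\om,\bk_*+s\mathbf{n})}
\end{equation}
for such $s$. Since $p^\mu$ is a polynomial, the right-hand side is smooth near their common initial value. The two solutions then coincide, which contradicts regularity. Hence $p^0(k_*)=0$, and $p^\mu(k_*)=0$ because $\bv$ is bounded.

The plane of positive-frequency amplitudes depends continuously on $\bk$. On this plane $R^\nu$ is diagonal, with entries $p^\nu/\om_j$ which tend to zero at the axis. Thus $\bar T^{0\nu}=0$ there for every polarization, and the use of nearby frames gives $\bar T^{\mu\nu}=0$. By (\ref{total}), the ordinary energy would require $p^0=\om$, which does not vanish at $k_*$. This proves (iii).

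Suppose finally that the complex projective surface $G=0$ has only isolated singular points. This is the generic case, in which it is a Kummer surface with sixteen nodes\cite{BFIH}. It includes every biaxial crystal\cite{Hudson}. On $X$ put $h=p^0/G^0$. By (\ref{normal}), each $hG^\mu=p^\mu$ is a polynomial, and the four $G^\mu$ vanish together only on finitely many lines. The extension principle shows that $h$ is a polynomial, which can be taken real and even. Every symmetric and conserved local tensor therefore differs from one of the $\hat T_h^{\mu\nu}$ by a tensor with no total energy or momentum. At order two $h$ is constant, so (\ref{main}) is unique in this sense, up to a factor.

As an example, take a non-magnetic crystal at rest, with permittivity matrix $\ve$ and principal values $\ve_1<\ve_2<\ve_3$. Then
\begin{equation}
G=\om^4-\om^2\big(\bk^2\,\mathrm{tr}\,\ve^{-1}-\bk\cdot\ve^{-1}\bk\big)+\bk^2\,\frac{\bk\cdot\ve\bk}{\det\ve}.
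\end{equation}
On the two positive sheets $G^0=\pm\frac12\om(\om_1^2-\om_2^2)$. The tensor (\ref{main}) thus counts the fast and the slow waves with opposite signs, and no tensor of order below four has positive total energy. The numbers $\om_{1,2}^2/\bk^2$ are the eigenvalues of the quadratic form $\ve^{-1}$ restricted to the plane normal to $\bk$. By interlacing, $\om_1^2\ge\bk^2/\ve_2\ge\om_2^2$. The choice
\begin{equation}
h=\ve_2\om^2-\bk^2
\end{equation}
therefore gives $p^0\ge0$ on both sheets. The inequality is strict for almost all $\bk$, since $G$ at $\om^2=\bk^2/\ve_2$ is a polynomial in $\bk$ which is non-zero along the second principal axis. This tensor of order four has positive total energy for every non-zero localized field, which completes (iv).

A symmetric and conserved tensor thus exists for light in all the media considered, whether or not they have an optical metric. With it come six conserved currents $x^\mu\hat T^{\nu\lambda}-x^\nu\hat T^{\mu\lambda}$, even in a crystal without any continuous rotation symmetry. Under birefringence, locality requires a weight per photon which differs from the ordinary energy, so we do not propose (\ref{main}) as a source of gravity or as a measure of mechanical force. The ordinary energy is recovered if locality is given up. For wave packets with spectrum in a compact part of $X$, one may use the multiplier $h=\om/G^0$ in (\ref{family}). Each photon then has the energy $\om$ and the Abraham momentum $\om\bv$, and the multiplier diverges on the optic axes. Results (i)--(iii) cover all birefringent media in our class, including uniaxial ones. We have not extended the classification (iv) to Fresnel surfaces with singular curves, nor the bounds on the order to dispersive media.

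\end{document}
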